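\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\what{\widehat}
\def\cA{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Compactness for nonlocal evolution equations]{A short proof of a compactness criterion for nonlocal evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the compactness criterion in $L^p((0,T)\times\Omega)$ of Ignat, Ignat and Stancu-Dumitru. A telescoping sum reduces it, up to the boundary of $\Omega$, to the Arzel\`a-Ascoli theorem on an interval. Neither the Aubin-Lions-Simon Lemma nor the results of Bourgain, Brezis, Mironescu and Ponce are used. We also give a short independent proof of the accompanying theorem on the large time behaviour of a nonlocal convection-diffusion equation.
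\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the compactness theorem of Ignat, Ignat and Stancu-Dumitru \cite{IIS}. We also revisit the problem for which it was designed, the behaviour as $t\to\infty$ of the solutions of
\begin{equation}\label{cd}
\left\{
\begin{array}{ll}
u_t=J\ast u-u+G\ast F(u)-F(u),& x\in \rr^d,\ t>0,\\[6pt]
u(0)=\varphi,
\end{array}
\right.
\qquad F(u)=|u|^{q-1}u.
\end{equation}

Two classical results lie behind the theorem. The Aubin-Lions-Simon Lemma \cite{Simon} yields compactness in $L^p((0,T)\times\Omega)$ from a bound in $L^p((0,T),W^{1,p}(\Omega))$ and a weak bound on the time derivative. For functions independent of time, Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Ponce} showed that the gradient in Rellich's theorem may be replaced by averaged difference quotients whose step tends to zero; see also \cite[Th.~6.11]{AMRT}. The main theorem of \cite{IIS} joins the two. Throughout, $0<T<\infty$.

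\begin{theorem}[{\cite[Th.~1.1]{IIS}}]\label{main}
Let $\Omega\subset\rr^d$ be open and $1\le p<\infty$. Let $\rho\in C_c^\infty(\rr^d)$ be radial, $\rho\ge0$, $\rho\not\equiv0$, and put $\rho_n(x)=n^d\rho(nx)$. Suppose that for all $n\ge1$
\begin{equation}\label{hyp.1}
\int_0^T\!\!\int_\Omega|f_n(t,x)|^p\,dxdt\le M
\end{equation}
and
\begin{equation}\label{hyp.2}
n^p\int_0^T\!\!\int_\Omega\int_\Omega\rho_n(x-y)|f_n(t,x)-f_n(t,y)|^p\,dxdydt\le M.
\end{equation}

1. If $f_n\rightharpoonup f$ in $L^p((0,T)\times\Omega)$, then $f$ belongs to $L^p((0,T),W^{1,p}(\Omega))$ when $p>1$ and to $L^1((0,T),BV(\Omega))$ when $p=1$.

2. If $p>1$, $\Omega$ is a bounded Lipschitz domain and
\begin{equation}\label{hyp.3}
\|\partial_tf_n\|_{L^p((0,T),W^{-1,p}(\Omega))}\le M,
\end{equation}
then $\{f_n\}_{n\ge1}$ is relatively compact in $L^p((0,T)\times\Omega)$.
\end{theorem}

As usual, $f\in L^1((0,T),BV(\Omega))$ means that $f\in L^1((0,T)\times\Omega)$ and $\int_0^T\|f(t)\|_{BV(\Omega)}dt$ is finite. In \cite{IIS} the second part is stated for smooth $\Omega$ and radially nonincreasing $\rho$. We need neither restriction.

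The original proof of the second part has three stages. Simon's criterion and the stationary compactness theorem give compactness in $L^p((0,T),W^{-1,p}(\Omega))$. A nonlocal interpolation inequality, obtained with Fourier multipliers and then localized, improves this to $L^p((0,T),L^p_{loc}(\Omega))$. An estimate of Ponce then controls the boundary layer. The case $p=2$, $d=1$ is treated by the first two stages in \cite{IP}, and a version on manifolds is given in \cite{GIMM}. The proofs closest to ours compare $f_n$ with a mollification of it. This is done on the torus in \cite[App.~B]{ES} and \cite[App.~B]{CES}, and on bounded domains, for $p=2$ and $d\ge2$, by Lauren\c{c}ot and Walker \cite[App.~A]{LW}. These proofs build on \cite{BBM,Ponce}, and the last one also needs cut-off estimates.

We take a mollifier $\eta$ which is dominated by a multiple of $\rho$ and supported in a cone pointing into $\Omega$, and we use it at a scale $\delta$ which is an integer multiple of $1/n$. With these choices the triangle inequality turns \eqref{hyp.2} into the statement that $f_n$ lies within $C\delta$ of its mollification, up to the boundary. At each point $x$ the mollification is a real function of $t$, bounded in $W^{1,p}(0,T)$, and compactness follows. No interpolation inequality, cut-off, extension operator or boundary estimate is needed. The stationary theorem for the weights $\rho_n$ comes out as a special case.

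The ingredients are not new. Dividing a long increment into equal short ones is a basic step in \cite{BBM,Ponce}; see also \cite{AABPT}. Interior cones enter the boundary estimates of \cite{Ponce,DMT}, and averaging over a cone goes back to Sobolev. Our contribution is to combine them so that a single inequality gives the whole theorem. The argument also allows any Banach space $Y\hookleftarrow L^p(\Omega)$ in \eqref{hyp.3}, as was expected in \cite{IIS}; see Remark \ref{general}.

We turn to \eqref{cd}. The kernels $J,G\ge0$ are assumed to satisfy

(H0) $\int_{\rr^d}J=\int_{\rr^d}G=1$,

(H1) $\int_{\rr^d}\big(J(z)|z|^2+G(z)|z|\big)dz<\infty$,

(H2) $J(-z)=J(z)$.

\noindent They determine a positive definite matrix and a vector,
\[
\cA=\frac12\int_{\rr^d}J(z)\,z\otimes z\,dz,\qquad B=\int_{\rr^d}G(z)\,z\,dz.
\]

\begin{theorem}[{cf. \cite[Th.~1.2]{IIS}}]\label{asimp}
Assume (H0)--(H2) and $q\ge1+1/d$. Put $\alpha=1$ if $q=1+1/d$ and $\alpha=0$ otherwise. If $\varphi\in L^1(\rr^d)\cap L^\infty(\rr^d)$ has mass $m$ and $u$ solves \eqref{cd}, then
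\begin{equation}\label{lim.t}
\lim_{t\to\infty}t^{\frac d2(1-\frac1p)}\Big\|u(t)-t^{-d/2}f_m\Big(\frac{\cdot}{\sqrt t}\Big)\Big\|_{L^p(\rr^d)}=0,\qquad1\le p<\infty.
\end{equation}
Here $f_m$ is smooth, and it is the only solution in $L^1(\rr^d)\cap L^\infty(\rr^d)$ with mass $m$ of
\begin{equation}\label{profile}
-\dv(\cA\nabla f)-\frac12x\cdot\nabla f=\frac d2f-\alpha B\cdot\nabla F(f).
\end{equation}
\end{theorem}

In \cite{IIS} the diffusion operator is written as $A\Delta$ with $A=\frac12\int J(z)|z|^2dz$. This agrees with \eqref{profile} when $d=1$, but has to be corrected as above when $d\ge2$. For radial $J$ one has $\cA=(A/d)I$, the value that appears in \cite{GIMM}. The proof in \cite{IIS} is written for $\varphi\ge0$ and assumes that $J$ is positive near the origin; neither condition is used here.

As in \cite{IIS}, we prove Theorem \ref{asimp} by scaling. We use the decay estimate of Ignat and Rossi \cite{IR}, based on Schonbek's Fourier splitting \cite{Sch}, and the tail estimate of \cite{IIS}, and we include their proofs. There are two simplifications. First, we write the equation in Fourier variables, as was done for the linear problem in \cite{CCR}. Duhamel's formula then gives compactness at each fixed time, so Theorem \ref{main} is not needed. Second, we do not identify the initial trace of the limit, and we do not invoke a uniqueness theorem for Dirac initial data. Both are replaced by the strict $L^1$-contraction property, a familiar tool for the local equation; for that equation and its profiles see \cite{EZ,Z}.

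Section \ref{tools} contains the proof of Theorem \ref{main}, and Section \ref{application} that of Theorem \ref{asimp}. They can be read independently.

\section{Compactness Tools}\label{tools}

The only strong compactness theorem needed for Theorem \ref{main} is the following: for $p>1$, the embedding $W^{1,p}(0,T)\hookrightarrow L^p(0,T)$ is compact. It follows from the Arzel\`a-Ascoli theorem, since $|g(t)-g(s)|\le|t-s|^{1-1/p}\|g'\|_{L^p(0,T)}$.

For an open set $\omega\subset\Omega$ we write $\|\cdot\|_\omega$ for the norm of $L^p((0,T)\times\omega)$. Translations act on the space variable, and $p'$ is the exponent conjugate to $p$.

\begin{proof}[Proof of Theorem \ref{main}]
Both parts come from one inequality, whose proof is given right after this one.

\begin{lemma}\label{key}
Assume \eqref{hyp.2}. Let $\eta\in C_c^\infty(\rr^d)$ satisfy $|\eta|\le K\rho$, and suppose that
\begin{equation}\label{segment}
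x+sz\in\Omega\qquad\text{for all }x\in\omega,\ z\in\supp\eta,\ 0\le s\le\delta_0.
\end{equation}
If $0<\delta\le\delta_0$ and $n\delta$ is an integer, then
\begin{equation}\label{est.key}
\Big\|\int_{\rr^d}\eta(z)\big(f_n(\cdot+\delta z)-f_n\big)dz\Big\|_\omega\le C_0\delta,\qquad C_0=K\|\rho\|_{L^1(\rr^d)}^{1-1/p}M^{1/p}.
\end{equation}
\end{lemma}

\textbf{Step I. Regularity of weak limits.}
Fix $j\in\{1,\dots,d\}$ and take $\eta(z)=cz_j\rho(z)$. As $\rho$ is radial, $c$ can be chosen so that $\int\eta(z)z\,dz=e_j$. Let $\psi\in C_c^\infty((0,T)\times\omega)$ with $\omega\Subset\Omega$, so that \eqref{segment} holds for small $\delta_0$. The functions
\[
\psi_n=n\int_{\rr^d}\eta(z)\big(\psi(\cdot-z/n)-\psi\big)dz
\]
converge uniformly to $-\partial_j\psi$, and for large $n$ they are supported in a fixed compact subset of $(0,T)\times\Omega$. Moving the translation onto $f_n$ and using \eqref{est.key} with $\delta=1/n$, we get $|\iint f_n\psi_n|\le C_0\|\psi\|_{L^{p'}}$. Since $C_0$ does not depend on $\omega$, in the limit
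\begin{equation}\label{dual}
\Big|\int_0^T\!\!\int_\Omega f\,\partial_j\psi\Big|\le C_0\|\psi\|_{L^{p'}((0,T)\times\Omega)}\qquad\text{for all }\psi\in C_c^\infty((0,T)\times\Omega).
\end{equation}
For $p>1$ this says that $\partial_jf\in L^p((0,T)\times\Omega)$. For $p=1$, let $f^\eps$ be a standard mollification of $f$ in $x$, defined on $\Omega_\eps=\{x\in\Omega:d(x,\partial\Omega)>\eps\}$. Applying \eqref{dual} to mollified test functions gives $\int_0^T\int_{\Omega_\eps}|\partial_jf^\eps|\le C_0$. For a.e.\ $t$ we have $f^\eps(t)\to f(t)$ in $L^1_{loc}(\Omega)$. The lower semicontinuity of the variation and Fatou's lemma therefore yield $\int_0^T|D_jf(t)|(\Omega)\,dt\le C_0$. This proves the first part.

\medskip
\textbf{Step II. Choice of the mollifier.}
Now let $\Omega$ be bounded and Lipschitz, and let $a\in\overline\Omega$. If $a\in\Omega$, choose $r>0$ with $B_{2r}(a)\subset\Omega$ and put $\Gamma=\rr^d$. If $a\in\partial\Omega$, choose $r>0$ and orthonormal coordinates such that, inside $B_{2r}(a)$, the set $\Omega$ is given by $x_d>\gamma(x')$ with $\gamma$ an $L$-Lipschitz function. In this case put $\Gamma=\{z:z_d>L|z'|\}$, a half-line if $d=1$.

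Set $\omega=\Omega\cap B_r(a)$. In both cases $x+z\in\Omega$ whenever $x\in\omega$, $z\in\Gamma$ and $|z|<r$. Being radial, $\rho$ is positive on some closed ball contained in the cone $\Gamma$. Any smooth $\eta$ with integral one supported in that ball satisfies $|\eta|\le K\rho$ and \eqref{segment}, for some $K,\delta_0>0$.

\medskip
\textbf{Step III. Compactness.}
Let $p>1$ and assume \eqref{hyp.3}. By \eqref{hyp.1} it is enough to show that any weakly convergent subsequence, written $f_n\rightharpoonup f$, converges strongly. Finitely many of the sets $\omega$ of Step II cover $\Omega$, so we fix one of them, together with its $\eta$ and $\delta_0$.

Let $0<\delta<\delta_0$ and $\delta_n=\lceil n\delta\rceil/n$. Then $\delta_n\to\delta$, and $\delta\le\delta_n\le\delta_0$ for large $n$. For $x\in\omega$ put
\[
g_n(t,x)=\int_{\rr^d}\eta(z)f_n(t,x+\delta_nz)\,dz=\int_\Omega f_n(t,y)\,\delta_n^{-d}\eta\Big(\frac{y-x}{\delta_n}\Big)dy,
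\]
and define $g$ in the same way from $f$ and $\delta$. Lemma \ref{key} gives $\|f_n-g_n\|_\omega\le C_0\delta_n$.

By \eqref{segment}, the test function $y\mapsto\delta_n^{-d}\eta((y-x)/\delta_n)$ belongs to $C_c^\infty(\Omega)$. Its $W^{1,p'}$-norm is bounded independently of $n$ and $x$, so \eqref{hyp.1} and \eqref{hyp.3} give
\begin{equation}\label{time}
\|g_n(\cdot,x)\|_{W^{1,p}(0,T)}\le C(\delta)\qquad\text{for all }x\in\omega.
\end{equation}
For fixed $x$ these test functions converge in $L^{p'}(\Omega)$, hence $g_n(\cdot,x)\rightharpoonup g(\cdot,x)$ in $L^p(0,T)$. By \eqref{time} this convergence is strong, and dominated convergence in $x$ gives $\|g_n-g\|_\omega\to0$.

Thus $\limsup_n\|f_n-g\|_\omega\le C_0\delta$, and by weak lower semicontinuity $\|f-g\|_\omega\le C_0\delta$ as well. It follows that
\[
\limsup_{n\to\infty}\|f_n-f\|_\omega\le2C_0\delta.
\]
Letting $\delta\to0$ proves the second part.
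\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Put $D_n(z)=\|f_n(\cdot+z/n)-f_n\|_{\Omega\cap(\Omega-z/n)}$. After the substitution $x=y+z/n$, hypothesis \eqref{hyp.2} reads $\int\rho D_n^p\le Mn^{-p}$. Let $k=n\delta$ and $z\in\supp\eta$. By \eqref{segment}, the sets $\omega+iz/n$ with $0\le i\le k$ lie in $\Omega$, so
\[
\|f_n(\cdot+\delta z)-f_n\|_\omega\le\sum_{i=1}^{k}\big\|f_n\big(\cdot+\tfrac inz\big)-f_n\big(\cdot+\tfrac{i-1}nz\big)\big\|_\omega\le kD_n(z).
\]
By the inequalities of Minkowski and H\"older, the left-hand side of \eqref{est.key} is at most
\[
kK\int_{\rr^d}\rho D_n\le kK\|\rho\|_{L^1(\rr^d)}^{1-1/p}\,\frac{M^{1/p}}n=C_0\delta.\qedhere
\]
\end{proof}

\begin{remark}\label{general}
Put $L_n\psi=\int_\Omega f_n(\cdot,y)\psi(y)dy$. The second part of Theorem \ref{main} holds for all $1\le p<\infty$ if \eqref{hyp.3} is replaced by the following condition, which is also necessary:
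\begin{equation}\label{weak.time}
\{L_n\psi\}_{n\ge1}\text{ is relatively compact in }L^p(0,T)\text{ for each }\psi\in C_c^\infty(\Omega).
\end{equation}
Indeed, $\|L_n\psi\|_{L^p(0,T)}\le C\|\psi\|_{L^\infty(\Omega)}$, and $C_c^\infty(\Omega)$ is separable in the uniform norm. A diagonal argument gives a subsequence along which every $L_n\psi$ converges. In Step III the functions $g_n(\cdot,x)$ then converge in $L^p(0,T)$, with a bound uniform in $x$. Hence $\{g_n\}$ is Cauchy for $\|\cdot\|_\omega$, and $\limsup_{n,l}\|f_n-f_l\|_\omega\le2C_0\delta$ for all small $\delta$.

For $p>1$, condition \eqref{weak.time} holds if $\{\partial_tf_n\}$ is bounded in $L^1((0,T),Y)$, where $Y$ is any Banach space into which $L^p(\Omega)$ is continuously embedded. To see this, note that the restrictions of the elements of $Y^*$ separate the points of $L^p(\Omega)$, and so are dense in $L^{p'}(\Omega)$. For such a restriction $\psi$, the sequence $\{L_n\psi\}$ is bounded in $W^{1,1}(0,T)$, which embeds compactly in $L^p(0,T)$. The bound $\|L_n\psi\|_{L^p(0,T)}\le M^{1/p}\|\psi\|_{L^{p'}(\Omega)}$ extends the relative compactness to all $\psi\in L^{p'}(\Omega)$.
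\end{remark}

\section{Proof of Theorem \ref{asimp}}\label{application}

In this section $\|\cdot\|_p$ is the norm of $L^p(\rr^d)$ and $\what v(\xi)=\int e^{-ix\cdot\xi}v(x)dx$. The positive constants $c,C$ may depend on $p,q,d,J,G$ and $\varphi$.

\subsection{Preliminaries}
By (H0)--(H2), as $\xi\to0$,
\begin{equation}\label{taylor}
1-\what J(\xi)=\cA\xi\cdot\xi+o(|\xi|^2),\qquad\what G(\xi)-1=-iB\cdot\xi+o(|\xi|).
\end{equation}
The continuous function $1-\what J(\xi)=\int J(z)(1-\cos(z\cdot\xi))dz$ is positive for $\xi\ne0$ and tends to $1$ at infinity. Therefore
\begin{equation}\label{symbols}
c\min\{|\xi|,1\}^2\le1-\what J(\xi)\le C|\xi|^2,\qquad|\what G(\xi)-1|\le C\min\{|\xi|,1\}.
\end{equation}

Problem \eqref{cd} is an ordinary differential equation in $L^1\cap L^\infty$ with locally Lipschitz right-hand side, and it conserves mass. The next lemma collects the estimates from \cite{IR,IIS} that we need.

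\begin{lemma}\label{apriori}
The solution of \eqref{cd} is global, and for $t,R>0$ and $1\le p<\infty$,
\begin{gather}
\|u(t)\|_p\le C(1+t)^{-\frac d2(1-\frac1p)},\label{decay}\\
\int_{|x|>2R}|u(t)|\le\int_{|x|>R}|\varphi|+C\Big(\frac t{R^2}+\frac{\sqrt t}R\Big).\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
Since $J,G\ge0$, the function $w=|u|$ satisfies
\begin{equation}\label{kato}
w_t\le J\ast w-w+G\ast w^q-w^q.
\end{equation}
Integration gives $\|u(t)\|_1\le\|\varphi\|_1$. For $p\ge2$ put $v=w^{p/2}$ and $E=\|v\|_2^2=\|u\|_p^p$, and test \eqref{kato} with $w^{p-1}$. The contribution of the last two terms is nonpositive by H\"older's inequality. The symmetry of $J$, the inequality $(a-b)(a^{p-1}-b^{p-1})\ge c(a^{p/2}-b^{p/2})^2$ for $a,b\ge0$, and Plancherel's theorem give
\[
E'\le-c\int_{\rr^d}(1-\what J)|\what v|^2\le0.
\]
Letting $p\to\infty$ we obtain $\|u(t)\|_\infty\le\|\varphi\|_\infty$, so $u$ is global. Keeping only the frequencies $|\xi|>r$, where $0<r\le1$, and using \eqref{symbols} and $|\what v|\le\|v\|_1$, we find
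\[
E'\le-c_1r^2E+Cr^{d+2}\|u\|_{p/2}^p.
\]
Suppose that \eqref{decay} holds for the exponent $p/2$. Choose $N>d(p-1)/2$, $t_0=N/c_1$ and $r^2=t_0/(t+t_0)$. Then $((t+t_0)^NE)'\le C(t+t_0)^{N-1-d(p-1)/2}$, which gives \eqref{decay} for $p$. Hence \eqref{decay} holds for $p=1,2,4,\dots$, and for all finite $p$ by interpolation.

Now test \eqref{kato} with $\chi(x/R)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ for $|x|\le1$ and $\chi=1$ for $|x|\ge2$. Move the convolutions onto $\chi(\cdot/R)$ and use Taylor's formula, recalling that the first moments of $J$ vanish. Since $d(q-1)\ge1$,
\[
\frac d{dt}\int_{\rr^d}w\,\chi(\cdot/R)\le\frac C{R^2}\|u\|_1+\frac CR\|u\|_q^q\le\frac C{R^2}+\frac C{R\sqrt t}.
\]
Integrating in time gives \eqref{tail}.
\end{proof}

Let $H(t)$ be the Gaussian with Fourier transform $e^{-t\cA\xi\cdot\xi}$. By a \emph{mild solution} of
\begin{equation}\label{local}
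U_t=\dv(\cA\nabla U)-\alpha B\cdot\nabla F(U)
\end{equation}
we mean a measurable function $U$ such that $\|U(t)\|_p$ is locally bounded on $(0,\infty)$ for each $1\le p<\infty$, and
\begin{equation}\label{mild}
U(t)=H(t-\tau)\ast U(\tau)-\alpha\int_\tau^tB\cdot\nabla H(t-s)\ast F(U(s))\,ds,\qquad0<\tau<t.
\end{equation}
Then $\|U(t)\|_\infty$ is locally bounded too, because $\|\nabla H(s)\ast v\|_\infty\le Cs^{-3/4}\|v\|_{2d}$.

We shall use the strong maximum principle for linear equations, in the following form \cite{Aronson}. Let $\beta$ be a bounded measurable vector field, and let $w\in C([1,2],L^2(\rr^d))\cap L^2((1,2),H^1(\rr^d))$ be a weak solution of
\begin{equation}\label{linear}
w_t=\dv(\cA\nabla w)-\dv(\beta w).
\end{equation}
If $w(1)\ge0$ and $w(1)\not\equiv0$, then $w(2)$ is continuous and everywhere positive.

\begin{lemma}\label{strict}
Let $W=U-V$, where $U$ and $V$ are mild solutions of \eqref{local}. If $\|W(2)\|_1\ge\|W(1)\|_1$, then $W(2)$ is continuous and is everywhere positive, everywhere negative, or identically zero.
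\end{lemma}

\begin{proof}
On $[1,2]\times\rr^d$ we can write $\alpha B(F(U)-F(V))=\beta W$ with $\beta$ bounded. Thus $W$ solves \eqref{linear} in Duhamel's form. Since $\|\nabla H(s)\|_1=Cs^{-1/2}$, Picard iteration shows that this linear integral equation has exactly one solution bounded in $L^1\cap L^2$ for each datum in $L^1\cap L^2$. The solution conserves mass because $\int\nabla H(s)=0$. It is a weak solution in the class above because $\beta w\in L^2((1,2)\times\rr^d)$.

Hence $W=w_+-w_-$, where $w_\pm$ are the solutions whose data at $t=1$ are the positive and negative parts of $W(1)$. If neither part vanished, both $w_\pm(2)$ would be positive, and we would have $\|W(2)\|_1<\int(w_+(2)+w_-(2))=\|W(1)\|_1$. So $W=w_+$ or $W=-w_-$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{asimp}}
For $\la\ge1$ put $u_\la(t,x)=\la^du(\la^2t,\la x)$. Then
\begin{equation}\label{ode}
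\partial_t\what u_\la=-a_\la\what u_\la+b_\la\what{F(u_\la)},
\end{equation}
where $a_\la(\xi)=\la^2(1-\what J(\xi/\la))$ and $b_\la(\xi)=\la^{2-d(q-1)}(\what G(\xi/\la)-1)$. Equivalently,
\begin{equation}\label{duhamel}
\what u_\la(t)=e^{-(t-\tau)a_\la}\what u_\la(\tau)+\int_\tau^te^{-(t-s)a_\la}\,b_\la\,\what{F(u_\la)}(s)\,ds,\qquad0<\tau<t.
\end{equation}

\medskip
\textbf{Step I. Uniform estimates.}
By Lemma \ref{apriori}, $\|u_\la(t)\|_p\le Ct^{-\frac d2(1-\frac1p)}$, and \eqref{tail} holds with $u_\la$ in place of $u$. Put $\sigma_\la(\xi)=\min\{|\xi|,\la\}$. By \eqref{symbols} we have $c\sigma_\la^2\le a_\la\le C|\xi|^2$ and $|b_\la|\le C\sigma_\la$. So \eqref{duhamel} with $\tau=t/2$ gives
\[
\|\sigma_\la^{1/2}\,\what u_\la(t)\|_2\le Ct^{-1/4}\|u_\la(t/2)\|_2+C\int_{t/2}^t(t-s)^{-3/4}\|u_\la(s)\|_{2q}^q\,ds\le C(t).
\]
In particular,
\begin{equation}\label{high}
\int_{|\xi|>R}|\what u_\la(t,\xi)|^2d\xi\le\frac{C(t)}R\qquad\text{for }\la\ge R.
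\end{equation}

\medskip
\textbf{Step II. Compactness at each time.}
The functions $\what u_\la$ are bounded by $\|\varphi\|_1$. They are equicontinuous on compact subsets of $(0,\infty)\times\rr^d$: in $t$ by \eqref{ode}, and in $\xi$ by \eqref{tail}. Hence every sequence $\la\to\infty$ has a subsequence along which they converge locally uniformly. Along it, for every $t>0$, $u_\la(t)$ converges to some $U(t)$. The convergence holds in $L^2$ by \eqref{high}, then in $L^1$ by \eqref{tail}, and then in every $L^p$ with $p<\infty$ by interpolation. Each $U(t)$ has mass $m$.

\medskip
\textbf{Step III. The limit equation.}
By \eqref{taylor}, $a_\la(\xi)\to\cA\xi\cdot\xi$ and $b_\la(\xi)\to-i\alpha B\cdot\xi$. Moreover $F(u_\la(s))\to F(U(s))$ in $L^1$ for each $s$, with a uniform bound on $[\tau,t]$. For fixed $\xi$, dominated convergence in \eqref{duhamel} gives the Fourier transform of \eqref{mild}. Thus $U$ is a mild solution of \eqref{local}.

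\medskip
\textbf{Step IV. Convergence to the profile.}
The identity
\begin{equation}\label{scaling}
u_\la(t,x)=t^{-d/2}u_{\la\sqrt t}\big(1,x/\sqrt t\big)
\end{equation}
shows that the number
\[
\ell=\limsup_{\la,\mu\to\infty}\|u_\la(t)-u_\mu(t)\|_1
\]
does not depend on $t>0$. Choose $\la_n,\mu_n\to\infty$ along which it is attained at $t=2$. By Steps II and III we may assume that $u_{\la_n}$ and $u_{\mu_n}$ converge to mild solutions $U$ and $V$. Then
\[
\|U(1)-V(1)\|_1\le\ell=\|U(2)-V(2)\|_1.
\]
As $U(2)-V(2)$ has mass zero, Lemma \ref{strict} forces $\ell=0$. So the whole family $u_\la(1)$ converges to some $f_m$ in $L^1$, and hence in every $L^p$ with $p<\infty$. Taking $\la=\sqrt t$ we obtain \eqref{lim.t}.

It remains to describe $f_m$. By \eqref{scaling}, $U(t,x)=t^{-d/2}f_m(x/\sqrt t)$. Therefore $f_m=U(1)$ lies in $L^1\cap L^\infty$, has mass $m$, and solves \eqref{profile} in the sense of distributions. Since $\|U(t)\|_1$ is constant, Lemma \ref{strict} with $V=0$ shows that $f_m$ is either identically zero, or continuous and nowhere zero. In the second case $F$ is smooth on the range of $f_m$, and $f_m\in C^\infty(\rr^d)$ by elliptic regularity.

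Finally, let $g\in L^1\cap L^\infty$ be any solution of \eqref{profile} with mass $m$. Then $V(t,x)=t^{-d/2}g(x/\sqrt t)$ is a distributional solution of \eqref{local}, continuous in $t>0$ with values in each $L^p$, $p<\infty$. Taking Fourier transforms shows that it is a mild solution. The norm $\|U(t)-V(t)\|_1$ is constant and $U(2)-V(2)$ has mass zero, so $g=f_m$ by Lemma \ref{strict}. \qed

\begin{thebibliography}{99}

\bibitem{AABPT} R.~Alicandro, N.~Ansini, A.~Braides, A.~Piatnitski and A.~Tribuzio, \emph{A variational theory of convolution-type functionals}, arXiv:2007.03993.

\bibitem{AMRT} F.~Andreu-Vaillo, J.~M. Maz\'on, J.~D. Rossi and J.~J. Toledo-Melero, \emph{Nonlocal diffusion problems}, Math. Surveys Monogr. 165, Amer. Math. Soc., 2010.

\bibitem{Aronson} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 607--694.

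\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{CES} J.~A. Carrillo, C.~Elbar and J.~Skrzeczkowski, \emph{Degenerate Cahn-Hilliard systems: From nonlocal to local}, arXiv:2303.11929.

\bibitem{CCR} E.~Chasseigne, M.~Chaves and J.~D. Rossi, \emph{Asymptotic behavior for nonlocal diffusion equations}, J. Math. Pures Appl. 86 (2006), 271--291.

\bibitem{DMT} Q.~Du, T.~Mengesha and X.~Tian, \emph{$L^p$ compactness criteria with an application to variational convergence of some nonlocal energy functionals}, arXiv:1801.08000.

\bibitem{ES} C.~Elbar and J.~Skrzeczkowski, \emph{Degenerate Cahn-Hilliard equation: From nonlocal to local}, arXiv:2208.08955.

\bibitem{EZ} M.~Escobedo and E.~Zuazua, \emph{Large time behavior for convection-diffusion equations in $\rr^N$}, J. Funct. Anal. 100 (1991), 119--161.

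\bibitem{GIMM} M.~d.~M. Gonz\'alez, L.~I. Ignat, D.~Manea and S.~Moroianu, \emph{Concentration limit for non-local dissipative convection-diffusion kernels on the hyperbolic space}, arXiv:2302.02624.

\bibitem{IIS} L.~I. Ignat, T.~I. Ignat and D.~Stancu-Dumitru, \emph{A compactness tool for the analysis of nonlocal evolution equations}, SIAM J. Math. Anal. 47 (2015), 1330--1354; arXiv:1301.6019.

\bibitem{IP} L.~I. Ignat and A.~Pazoto, \emph{Large time behaviour for a nonlocal diffusion-convection equation related with the gas dynamics}, arXiv:1306.1797.

\bibitem{IR} L.~I. Ignat and J.~D. Rossi, \emph{A nonlocal convection-diffusion equation}, J. Funct. Anal. 251 (2007), 399--437.

\bibitem{LW} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{A nonlocal Gray-Scott model: well-posedness and diffusive limit}, arXiv:2307.10627.

\bibitem{Ponce} A.~C. Ponce, \emph{An estimate in the spirit of Poincar\'e's inequality}, J. Eur. Math. Soc. 6 (2004), 1--15.

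\bibitem{Sch} M.~E. Schonbek, \emph{Decay of solutions to parabolic conservation laws}, Comm. Partial Differential Equations 5 (1980), 449--473.

\bibitem{Simon} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4) 146 (1987), 65--96.

\bibitem{Z} E.~Zuazua, \emph{Asymptotic behavior of scalar convection-diffusion equations}, arXiv:2003.11834.

\end{thebibliography}

\end{document}
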